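# Local limit and exact tails of the largest cluster size distributions at the planar percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the percolation threshold the scaled mass $m$ of the largest cluster has one distribution, $P_{sp}(m)$, in spanned samples and another, $P_{ns}(m)$, in unspanned ones. For site percolation on the triangular lattice we prove that both are smooth, strictly positive densities, and that they give the asymptotic probability of each individual cluster size. We also find all four tails. As $m\to0$, $\ln P_{sp}\sim-b_{sp}m^{-48/43}$ and $\ln P_{ns}\sim-b_{ns}m^{-96/91}$. As $m\to\infty$, both logarithms are asymptotic to $-d\,m^{96/5}$, with the same $d$. It follows that no change of scale maps one distribution onto the other. The double exponential used to fit them has the right type of tails, but we show that it cannot be exact for both.

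---

The mass of a large critical cluster fluctuates on the scale of its mean, and its distribution has long been studied by simulation and approximate renormalisation [1–3]. Sen [4] found numerically that the largest cluster has two different distributions, according to whether or not the sample is spanned.

In two dimensions the rigorous results concern the total, cumulative distribution. The order of the largest mass is known [5,6]. The scaled mass has a limit law [7], which has no atoms and charges every interval of positive masses [8]. Kiss [9] obtained the upper tail exponent $96/5$, with different constants in his upper and lower bounds. Zhu, Xu, Saberi and Deng [10] recently proposed forms for both cumulative tails, with exponents $96/91$ and $96/5$, on the basis of scaling arguments and simulations.

There are also related results in other settings. Small masses of a cluster conditioned to be long have been estimated in high dimensions [11] and, from one side, in three [12]. Local limit theorems are known above the threshold [13] and on hierarchical lattices [14], and a smooth density and a sharp tail are known for the critical Ising magnetisation [15]. For the largest critical planar cluster we know of no earlier proof that a density exists.

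Let the sites of the triangular lattice, with unit spacing and one edge direction horizontal, be occupied with probability $p_c=1/2$. Let $M$ be the mass of the largest cluster in a square $\Lambda_L$ of side $L$ with free boundaries. Spanning is from top to bottom. Put $s_L=L^2\pi(L)$, where $\pi(L)$ is the probability that the origin is connected to distance $L$. The scaled mass is $m=M/s_L$, and the fractal dimension is $D=91/48$. The spanning probability tends to $1/2$ [16], so the decomposition of [4] reads

$$P_{tot}(m)=\tfrac12P_{sp}(m)+\tfrac12P_{ns}(m).\tag{1}$$

In [4] the two components were fitted, on the square lattice, to

$$f(m)=a\exp(-bm^{-\alpha})\exp(-dm^{\beta}).\tag{2}$$

We prove the following, where $\sigma$ stands for either condition, $sp$ or $ns$.

**Theorem.** *(i) There are infinitely differentiable probability densities $P_\sigma$, strictly positive on $(0,\infty)$, such that*

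$$\lim_{L\to\infty}\ \sup_k\ \big|\,s_L\Pr(M=k\mid\sigma)-P_\sigma(k/s_L)\,\big|=0.\tag{3}$$

*(ii) There are constants $b_{sp},b_{ns},d\in(0,\infty)$ such that*

$$\ln P_{sp}(m)\sim-b_{sp}\,m^{-48/43},\qquad \ln P_{ns}(m)\sim-b_{ns}\,m^{-96/91}\qquad(m\to0),\tag{4}$$

$$\ln P_{sp}(m)\sim\ln P_{ns}(m)\sim-d\,m^{96/5}\qquad(m\to\infty).\tag{5}$$

*(iii) Nevertheless, $\int_x^\infty P_{ns}\big/\int_x^\infty P_{sp}\to0$ as $x\to\infty$.*

Here $\sim$ means that the ratio tends to one. The three exponents are $1/(D-1)$, $2/D$ and $2/(2-D)$. We first show that the mass of every large cluster contains a sum of many independent, exactly uniform variables, which gives (3). We then find the tails of the cumulative distributions, and finally transfer them to the densities.

We begin with the known facts that are needed. Distances are in the maximum norm, and $c,C$ are positive constants that may change from line to line. A cluster of a set $B$ is a component of its occupied sites, and $M(B)$ is the largest mass of such a cluster. Aligning a square with the lattice changes its side by $O(1)$, which affects none of our limits.

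We use the Russo–Seymour–Welsh (RSW), FKG and BK inequalities [17]. An *$\ell$-net* of a rectangle $B$ is a connected occupied subset that meets every connected subset of $B$ of diameter at least $\ell$. By RSW and FKG, if both sides of $B$ are at least $\ell$, a net exists with probability at least $\exp(-C\,\mathrm{area}(B)/\ell^2)$. The one-arm probability satisfies [5,18]

$$c(L/r)^{3/2}\le s_L/s_r\le(L/r)^2\quad(1\le r\le L),\qquad\lim_{r\to\infty}s_{tr}/s_r=t^D.\tag{6}$$

The macroscopic clusters of the square, including the largest, converge jointly with their normalised counting measures to a conformally covariant limit [7]. Spanning is a continuity event of the scaling limit [19]. Hence $\Pr(M/s_L\in\cdot\,,\ \sigma)$ converges to a measure $\nu_\sigma$, and left-to-right spanning gives the same limit. There are no atoms [8]. We write $F(x)=(\nu_{sp}+\nu_{ns})[0,x]$ and $G=1-F$.

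For a square $B$ of side $r$, let $2B$ be the concentric square of side $2r$. Let $W(B)$ be $M(2B)$ plus the number of sites of $B$ connected to the boundary of $2B$. A connected occupied set has at most $W(B)$ sites in $B$. Kiss [9] shows that each of the two terms exceeds $Cr^2\pi(r/u)$ with probability at most $Ce^{-cu^2}$, and proves a corresponding lower bound. With (6), his results give, for $x\ge1$,

$$\Pr(W(B)>xs_r)\le Ce^{-cx^2},\qquad ce^{-Cx^{96/5}}\le G(x)\le Ce^{-cx^{96/5}}.\tag{7}$$

Two consequences will be used repeatedly. First, any $N$ cells $B_i$ of a square grid of side $r$ split into nine classes, within each of which the $W(B_i)$ are independent. The Hölder and Markov inequalities then give

$$\Pr\Big(\sum_iW(B_i)>xNs_r\Big)\le e^{(C-x)N}.\tag{8}$$

Second, a cluster of $\Lambda_r$ of diameter below $\delta r$ lies in one of $C\delta^{-2}$ squares of side $2\delta r$. By (7) we can fix $\delta<1/8$ so that, for all $x\ge1$,

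$$\limsup_{r\to\infty}\Pr(\text{some such cluster has mass}>xs_r)\le C\delta^{-2}G\big(x(2\delta)^{-D}\big)\le\tfrac12G(x)^2.\tag{9}$$

Call a cluster of a square of side $r$ *$x$-heavy* if its mass exceeds $xs_r$ and its diameter is at least $\delta r$. The existence of one is an increasing event. By (9) it has probability at least $G(x)/3$ for large $r$.

To isolate independent contributions to the mass we use circuits, following Járai [6] and van den Berg and Conijn [8]. Tile the plane by *blocks* of side $3r$, with $r$ larger than a fixed constant. The *core* of a block is its central square of side $r$. The *ring* of a block, if it has one, is the outermost occupied circuit in the block that surrounds the core. Given the rings and the sites outside them, their interiors are independent and unbiased. The interiors do not affect connections between the other sites. Our first lemma is a version of an estimate in [6,8].

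**Lemma 1.** *Let $B$ be a square of side $\ell$. Except with probability $Ce^{-c\ell/r}$, every cluster of $B$ of diameter at least $\ell/10$ contains the rings of at least $c\ell/r$ blocks lying in $B$.*

*Proof.* We may assume that $\ell/r$ is large. Such a cluster crosses, in the short direction, one of a bounded number of $\ell/5\times\ell/50$ rectangles $T\subset B$. Suppose that the crossing is vertical and that $T$ is at distance at least $2\ell/5$ from the right side of $B$. The other cases are alike.

Let $\kappa_1$ be the leftmost occupied crossing of $T$, and $\kappa_{j+1}$ the leftmost one strictly to the right of $\kappa_j$. Every crossing cluster contains some $\kappa_j$. By BK and RSW the expected number of these paths is bounded. Given $\kappa_1,\dots,\kappa_j$, the sites to the right of $\kappa_j$ in the horizontal strip through $T$ are unbiased.

Choose $c\ell/r$ rows of blocks in this strip, at distance at least $100r$ from each other and from its edges. In each row, move leftwards from the right side of $B$ and stop at the block $Q$ just before the first block within distance 2 of $\kappa_j$. The centre of $Q$ is within $5r$ of $\kappa_j$.

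Complete the configuration to the right of $\kappa_j$ by an independent one elsewhere. With probability at least $c$, independently for different rows, $Q$ has a ring, its core is connected to distance $20r$, and an occupied circuit surrounds its centre between distances $10r$ and $20r$. That circuit meets $\kappa_j$. The resulting path from the ring, stopped on reaching $\kappa_j$, uses only true sites of $B$. A binomial tail bound and summation over $j$ finish the proof. ∎

Let $X$ be the number of sites inside a ring that are connected to it. In [8] it is shown that $X$ fluctuates on the scale $s_r$. We need control down to single sites, and obtain it by extracting a uniform component, in the spirit of the decompositions in [13,20].

**Lemma 2.** *There is $\chi>0$ such that for all large $r$ there is an integer $w\ge\max(2,cs_r)$ with the following property. For every ring $\gamma$, the law of $X$ is a mixture which gives weight $\chi$ to the law of $X_*+U$. Here $U$ is uniform on $\{0,\dots,w-1\}$ and independent of the random integer $X_*\ge0$.*

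*Proof.* Let $\eta$ be the configuration between $\gamma$ and the core. Write $X=X_0(\eta)+V$, where $X_0$ counts the sites connected to $\gamma$ without using the core. Each site counted by $V$ has an occupied path, inside $\gamma$, to within distance 1 of the boundary of the core. So (6) gives

$$\mathbb EV\le Cr\sum_{j\le3r}\pi(j)\le Cs_r.$$

Let $E$ be the event that $\gamma$ is connected to the central square of side $r/2$. By RSW, $\Pr(E)\ge c_0>0$. All constants are uniform in $\gamma$.

We first treat low frequencies. Let $V'$ be the value of $V$ after the core is resampled. Choose $A$ so that $\Pr(E,\ V'\le As_r)\ge c_0/2$. Let $H$ be the event that the original core has an $(A+1)$-heavy cluster and a $\delta r$-net. Then $\Pr(H)\ge c$ for $r$ at least some $r_0$, and $V>(A+1)s_r$ on $E\cap H$. Apply FKG in the original core, given $\eta$ and the resampled core, and then Markov's inequality. For a large constant $A'$ this gives

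$$\Pr(s_r\le V-V'\le A's_r)\ge c.$$

By Jensen's inequality,

$$|\mathbb Ee^{i\theta X}|^2\le\mathbb E\cos\theta(V-V')\le1-c(\theta s_r)^2\qquad(|\theta|s_r\le1/A').\tag{10}$$

It follows that for every $\theta\in(0,\pi]$ there is a scale $r'\ge r_0$, with $s_{r'}\le C/\theta$, at which every ring has $|\mathbb Ee^{i\theta X}|\le1-c$. If $\theta s_{r_0}\le1/A'$, use (10) at the largest admissible scale $r'=2^jr_0$. Otherwise take $r'=r_0$, where $X$ takes each of the values 0 and 1 with probability bounded below.

Now put $q_\eta(z)=\Pr(V=z,\ E\mid\eta)$, with Fourier transform $\hat q_\eta$. Fix $\theta$ and suppose that $r'\le r/10$. Condition on everything except the interiors of the rings of the blocks of scale $r'$ lying in the core. This determines $E$, and $V$ becomes a constant plus one independent term for each small ring connected to $\gamma$. On $E$, Lemma 1 applied to the core supplies $cr/r'$ such rings, except with probability $Ce^{-cr/r'}$. Hence, by (6),

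$$\mathbb E|\hat q_\eta(\theta)|\le Ce^{-cr/r'}\le C\exp\big(-c\sqrt{\theta s_r}\big).$$

The final bound is trivial if $r'>r/10$. By Fourier inversion, $\lambda_\eta=\sup_z|q_\eta(z+1)-q_\eta(z)|$ has mean at most $C/s_r^2$.

With probability at least $c_0/4$, therefore, $\eta$ satisfies all of

$$\Pr(E\mid\eta)\ge c_0/2,\qquad\mathbb E(V\mid\eta)\le Cs_r,\qquad\lambda_\eta\le C/s_r^2.$$

The first two conditions force $q_\eta(z)\ge c/s_r$ for some $z\ge0$. By the third, $q_\eta\ge c/(2s_r)$ at the next $c's_r$ integers. This is the required uniform component. ∎

We may thus call each ring in $\Lambda_L$ *active* with probability $\chi$, independently of the rings and their exterior, in such a way that $X=X_*+U$ for active rings. Put $t=L/r$.

**Lemma 3.** *There is $c_1>0$ such that for large $r,t$ and all $n\ge1$ the following holds, except with probability $Ct^2e^{-cn}$. Every cluster of $\Lambda_L$ with mass at least $ns_r$, or diameter at least $nr$, contains at least $c_1n$ active rings.*

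*Proof.* Divide $\Lambda_L$ into cells of side $\ell\in[Ar,2Ar]$. To each cell attach a $3\times3$ square of cells in $\Lambda_L$ containing it and its neighbours. Call the cell bad if some cluster of that square, of diameter at least $3\ell/10$, contains no active ring of a block in the square. By Lemma 1 this has probability tending to zero as $A\to\infty$. The range of dependence, measured in cells, is bounded.

There are at most $t^2C^N$ connected sets of $N$ cells, diagonal contacts included. Fix $A$ and then $A'$ large, and take a union bound, using (8). Outside an event of probability $Ct^2e^{-N_0}$, every connected set of $N\ge N_0$ cells has at most $N/2$ bad cells and satisfies $\sum W\le A'Ns_r$. For the latter property we include sets that protrude from $\Lambda_L$.

Take $N_0=\lfloor cn\rfloor$ with $c$ small. We may assume $N_0\ge10$. A cluster meeting at most $N_0$ cells then has mass below $ns_r$ and diameter below $nr$. A cluster meeting $N>N_0$ cells leaves each attached square, so it contains an active ring near each of at least $N/2$ good cells. Each ring is counted a bounded number of times. ∎

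Let $\mathcal G$ record the rings, the sites outside them, which rings are active, the values $X_*$ for active rings and the values $X$ for the others. Spanning is determined by $\mathcal G$. Consider the clusters with $n_i\ge c_1n$ active rings, of which there are at most $t^2$. Given $\mathcal G$, their masses $M_i$ are independent, and each is a constant plus a sum of $n_i$ independent copies of $U$. Let $M'=\max_iM_i$, with $M'=0$ if there are no such clusters. Outside the exceptional event of Lemma 3, $M\ge ns_r$ implies $M=M'$.

We can now prove (3). Let $|\theta|\le\pi$ with $T=|\theta|s_L$ large, and choose $t=T^{1/8}$ and $n=\sqrt t$. Then $r=L/t$ is large. The square $\Lambda_L$ contains $ct$ disjoint squares of side $Cnr$, each having a cluster of mass above $ns_r$ with probability at least $c$. Therefore $\Pr(M\ne M')\le Ct^2e^{-c\sqrt t}$.

Given $\mathcal G$, the distribution function $\Phi$ of $M'$ is the product of the distribution functions $\Phi_i$ of the $M_i$. Write $\nabla$ for the difference operator. For $1\le j\le n_i$, the uniform summands give

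$$\|\nabla^j\Phi_i\|_\infty\le(2/w)^j,\qquad\|\nabla^j\Phi_i\|_1\le(2/w)^{j-1}.$$

The product rule yields $\|\nabla^{j+1}\Phi\|_1\le t^{2j+2}(2/w)^j$ whenever $j+1\le c_1n$. Since $w\ge cs_L/t^2$, summation by parts bounds the conditional characteristic function of $M'$ by $t^2(Ct^4/T)^j=T^{1/4}(CT^{-1/2})^j$. Thus, for every $j$,

$$\big|\mathbb E(e^{i\theta M};\sigma)\big|\le C_j(1+|\theta|s_L)^{-j}\qquad(|\theta|\le\pi).\tag{11}$$

Fourier inversion and dominated convergence now give (3). They also show that $\nu_\sigma$ has a smooth density $\rho_\sigma=P_\sigma/2$ on $\mathbb R$, with all derivatives bounded. Positivity is proved below.

We turn to the cumulative tails, and first show that

$$\ln F(x)\sim-b_{ns}x^{-2/D}\quad(x\to0),\qquad\ln\nu_\sigma(x,\infty)\sim\ln G(x)\sim-dx^{96/5}\quad(x\to\infty).\tag{12}$$

Put $\varphi(u)=-\ln F(u^{-D})$. A bound on $M$ bounds the largest mass in each of $\lfloor t\rfloor^2$ disjoint subsquares of side $L/t$, so $\varphi(tu)\ge\lfloor t\rfloor^2\varphi(u)$. Hence $\varphi(u)/u^2$ converges to its supremum, which is positive. To see that it is finite, impose a vacant $(L/u)$-net. Each cluster then lies in one of $Cu^2$ squares of side $2L/u$. For a large constant $A$, each of these has largest mass at most $As_{L/u}$ with probability at least $1/2$. FKG gives $F(Au^{-D})\ge e^{-Cu^2}$.

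For the other tail we refine the construction in [9]. Divide $\Lambda_L$ into $t^2$ equal squares, require an $x$-heavy cluster in each, and join these by a $(\delta L/t)$-net. By FKG,

$$G(xt^{2-D})\ge(cG(x))^{t^2}\qquad(x\ge1,\ t\in\mathbb N).$$

So the nondecreasing function $\psi(u)=-\ln G(u^{2-D})$ satisfies $\psi(tu)\le t^2(\psi(u)+C)$. This gives $\limsup_v\psi(v)/v^2\le(\psi(u)+C)/u^2$ for every $u\ge1$. Hence $\psi(u)/u^2$ has a limit $d$, which is positive and finite by (7).

The same $d$ applies under both conditions. FKG gives $\nu_{sp}(x,\infty)\ge G(x)/2$. Placing the cluster in $\Lambda_{(1-\epsilon)L}$, with a vacant horizontal crossing above it, gives $\nu_{ns}(x,\infty)\ge c_\epsilon G(x(1-\epsilon)^{-D})$ for each $\epsilon\in(0,1)$. This proves (12).

Small masses in a spanned sample are harder to treat, because the event is not monotone. We work with the Laplace transform

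$$Z(u)=\int e^{-u^Dx}\,d\nu_{sp}(x)=\lim_{\xi\to\infty}\mathbb E\big(e^{-M(Q)/s};\ Q\text{ spanned}\big),\qquad Q=\Lambda_{u\xi},\quad s=s_\xi.$$

We take $u$ to be a large integer and $\xi$ an even integer. By Lemma 3 with $r=\xi$ and $n=u/2$, a spanning cluster carries $cu$ uniform summands, except with probability $Cu^2e^{-cu}$. Hence $Z(u)\le e^{-cu}$ for large $u$.

Call a cluster $\mathcal C$ of $Q$ *long* if its diameter is at least $(u-2)\xi$. Define, with an empty maximum equal to zero,

$$Y(u)=\limsup_{\xi\to\infty}\ \mathbb E\max_{\mathcal C\text{ long}}e^{-|\mathcal C|/s}.$$

We have $Y(u)\ge e^{-Cu}$. Indeed, three adjacent vertical strips of width $\xi$ are crossed lengthwise by a vacant, an occupied and a vacant path with probability at least $e^{-Cu}$. The cluster of the middle path is then confined to $3u$ cells. By (8), for a large constant $A$, the probability that it is so confined and has mass above $Aus$ is negligible in comparison.

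For an integer $v>u$, the square $\Lambda_{v\xi}$ contains $\lfloor v/u\rfloor-1$ disjoint horizontal slabs of height $u\xi$. A spanning path crosses each slab. Stop each crossing when its diameter first reaches $(u-2)\xi$. The stopped path lies in one of at most $v$ translates of $Q$ in the slab, spaced by $\xi$. The clusters of these paths in their respective translates are disjoint parts of the spanning cluster. Independence of the slabs gives

$$Z(v)\le\big(vY(u)\big)^{\lfloor v/u\rfloor-1}.\tag{13}$$

To close this recursion we must make a long cluster span, without attaching much mass to it.

**Lemma 4.** *For large $u$, $Y(u)\le e^{Cu/\ln u}Z(u)$.*

*Proof.* It suffices to treat clusters that are long vertically, since left-to-right spanning has the same limit law. For points $z_1,z_2$ on the top and bottom sides, let $B(a)$ be the set of sites of $Q$ within distance $a\xi$ of either point. It has two halves. Every such cluster meets both halves of $B(3)$ for one of $Cu^2$ pairs $z_1,z_2$. Fix a pair and put $R=u^{1/8}$.

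Call a cluster of $Q\setminus B(6)$ a *piece* if it meets both $B(7)$ and $Q\setminus B(R)$. By RSW and BK the number $N$ of pieces satisfies $\Pr(N\ge j)\le(Cu^{-c})^j$.

For a deterministic set $K$, let $A_K$ be the event that $K$ is a union of pieces. It depends only on $\bar K$, the union of $K$ and its neighbours in $Q\setminus B(6)$. Let $E_K$ be the event that an occupied path in $K\cup B(R)$ joins the halves of $B(3)$. If $\mathcal C$ meets both halves, then each of its sites outside $B(R)$ lies in a piece. Taking $K$ to be the union of the pieces in $\mathcal C$, we get

$$e^{-|\mathcal C|/s}\le\sum_Ke^{-|K|/s}\,\mathbf 1(A_K\cap E_K).\tag{14}$$

Given $A_K$, the sites off $\bar K$ are unbiased, and they include all of $B(6)$. We impose two further events.

* $H_1$: each half of $B(6)$ has a $\xi$-net.
* $H_2$: the set $Q\setminus(\bar K\cup B(R))$ contains no occupied path from $B(R+1)$ to $Q\setminus B(2R)$, and has no cluster of mass above $u^{0.99}s$.

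Given $A_K$, the events $E_K$ and $H_1$ are increasing and depend only on $B(R)$, so $H_2$ is independent of them. Both requirements in $H_2$ are decreasing. By FKG and (12), for large $\xi$ its probability is at least $cF(u^{0.99-D})\ge e^{-Cu^{0.99}}$, because $2-1.98/D<0.99$. Another use of FKG gives

$$\Pr(A_K\cap E_K)\le e^{Cu^{0.99}}\Pr(A_K\cap E_K\cap H_1\cap H_2).\tag{15}$$

On the last event $Q$ is spanned, since the nets join the path of $E_K$ to the top and bottom rows. We can also bound every cluster mass. A cluster avoiding $B(R)$ avoids $\bar K$, so its mass is at most $u^{0.99}s$. If a cluster meets $B(R)$, follow a path in it from any site outside $B(2R)$, stopping just before $B(R)$. By $H_2$ this path meets $K$, so its starting site belongs to $K$. Therefore

$$M(Q)\le|K|+u^{0.99}s+W_1+W_2,$$

where $W_1,W_2$ are the values of $W$ for the squares of side $4R\xi$ centred at $z_1,z_2$.

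In any configuration at most $2^N$ of the events $A_K$ occur. By (15), the mean of the right side of (14) is thus at most

$$e^{Cu^{0.99}}\,\mathbb E\big(2^Ne^{(W_1+W_2)/s}e^{-M(Q)/s};\ Q\text{ spanned}\big).$$

Apply Hölder's inequality with exponent $p=c\ln u$, where $c$ is small. Then $\|2^N\|_{3p}\le C$, while (6) and (7) give $\|e^{W_i/s}\|_{3p}\le e^{CpR^4}$. Summing over the pairs $z_1,z_2$,

$$Y(u)\le e^{Cu^{0.99}}Z(u)^{1-1/p}.$$

Since $Y(u)\ge e^{-Cu}$, this first shows that $Z(u)\ge e^{-Cu}$. Hence $Z(u)^{-1/p}\le e^{Cu/\ln u}$, and the lemma follows. ∎

The function $g(u)=-u^{-1}\ln Z(u)$ therefore lies between two positive constants for large $u$. By (13) and Lemma 4,

$$g(v)\ge g(u)-C/\ln u\qquad(u^2\le v\le u^4).$$

Any larger $v$ is brought into this range by repeatedly taking the integer part of the square root. The errors along the way are bounded by a geometric series. So the inequality holds for all $v\ge u^2$, with a larger $C$, and $g$ has a limit $\kappa\in(0,\infty)$. By monotonicity of $Z$ the limit also holds for real $u$.

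We have shown that $-\ln\int e^{-\lambda x}d\nu_{sp}\sim\kappa\lambda^{1/D}$ as $\lambda\to\infty$. By de Bruijn's Tauberian theorem [21], this is equivalent to

$$\ln\nu_{sp}[0,x]\sim-b_{sp}x^{-1/(D-1)}\quad(x\to0),\qquad b_{sp}=(D-1)(\kappa/D)^{D/(D-1)}.\tag{16}$$

Since $48/43>96/91$, spanned samples contribute negligibly to $F(x)$ at small $x$. So (12) gives

$$\ln\nu_{ns}[0,x]\sim-b_{ns}x^{-2/D}\quad(x\to0).\tag{17}$$

Cumulative estimates do not exclude narrow peaks or dips in the densities. The next lemma excludes dips.

**Lemma 5.** *There are constants $\epsilon_0,c_2,C_2>0$ with the following property. Let $m>0$ and $0<\epsilon\le\epsilon_0$, let $t$ exceed a fixed constant, and suppose that $n=mt^D/4\ge1$ and $e^{-c_2n}\le\epsilon m$. Put $J=[(1-2\epsilon)m,(1-\epsilon)m]$. Then*

$$\rho_\sigma(m)\ge\frac{e^{-C_2\epsilon n}}{mt^2}\Big(\nu_\sigma(J)-Ct^2e^{-2c_2n}\Big)-Ct^2e^{-c_2n}.\tag{18}$$

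*Proof.* The probability function $p_N$ of a sum of $N$ independent copies of $U$ is log-concave, symmetric about $\mu=N(w-1)/2$, and at most $1/w$. The sum is at most $\mu/4$ with probability at least $8^{-N}$. Hence $p_N(\lfloor\mu/4\rfloor)\ge8^{-N}/(Nw)$. Concavity of $\ln p_N$ and symmetry now give

$$p_N(z')\ge e^{-C|z-z'|/w}p_N(z)\qquad(\mu/2\le z,z'\le3\mu/2).\tag{19}$$

Take $r=L/t$, with $\mathcal G$, $M_i$ and $M'$ as before. For large $L$ we have $(1-2\epsilon)ms_L\ge ns_r$ and $ms_L\le5ns_r$. Put $\mu_i=n_i(w-1)/2$, so that $\mu_i\ge cns_r$. Call a value of $M_i$ typical if it is within $\mu_i/4$ of the conditional mean. By Hoeffding's inequality all the $M_i$ are typical, except with probability $2t^2e^{-cn}$. Let $\Delta=Ct^2e^{-2c_2n}$ bound the sum of this error and that of Lemma 3.

Let $k$ be an integer with $(1-\epsilon)m\le k/s_L\le m$. For each $i$,

$$\Pr(M'=k\mid\mathcal G)\ge\Pr(M_i=k\mid\mathcal G)\prod_{j\ne i}\Pr(M_j\le k\mid\mathcal G).$$

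If $z\in s_LJ$, then $0\le k-z\le10\epsilon ns_r\le\mu_i/4$, provided $\epsilon_0$ is small. If $z$ is also typical for $M_i$, then (19) shows that the right side is at least $e^{-C_2\epsilon n}\Pr(M'=M_i=z\mid\mathcal G)$. Sum over the at most $t^2ms_L$ pairs $(i,z)$, and average over $\mathcal G$ on the event $\sigma$:

$$s_L\Pr(M'=k,\ \sigma)\ge\frac{e^{-C_2\epsilon n}}{mt^2}\big(\Pr(M\in s_LJ,\ \sigma)-\Delta\big).$$

Now sum over $k/s_L\in[m-h,m]$, with $h=e^{-c_2n}$. Replacing $M'$ by $M$ in the sum loses probability at most $\Delta$. Let $L\to\infty$ and divide by $h$. The average of $\rho_\sigma$ over $[m-h,m]$ differs from $\rho_\sigma(m)$ by at most $Ch$, and (18) follows. ∎

To prove positivity, fix $\epsilon_1\le\epsilon_0$ with $C_2\epsilon_1<c_2$, and let $t\to\infty$ in (18). For $\epsilon\le\epsilon_1$, we see that $\nu_\sigma(J)>0$ implies $\rho_\sigma(m)>0$. So positivity at $m_0$ implies positivity on $[m_0,m_0/(1-2\epsilon_1)]$, and by iteration on $[m_0,\infty)$. By (16) and (17) there are arbitrarily small such $m_0$. This completes (i).

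For (ii), consider any of the four tails. Let $\tau\to\infty$ be the power of $m$ in (4) or (5), and let $b$ be the corresponding constant. By (12), (16) and (17), for fixed small $\epsilon$,

$$\nu_\sigma(J)=\exp\big(-(b+O(\epsilon)+o(1))\tau\big).$$

Use (18) with $n=A\tau$, where $c_2A>2b$. Then $t\to\infty$, and both $m$ and $t$ are constant multiples of powers of $\tau$. For small $\epsilon$ the error terms are negligible, so

$$\liminf\tau^{-1}\ln\rho_\sigma(m)\ge-b-O(\epsilon)-C_2A\epsilon.$$

For the reverse bound we use Taylor's formula and the equivalence of norms on polynomials of degree below $j$. For $h\le1$ they give

$$\rho_\sigma(m)\le C_j\big(h^{-1}\nu_\sigma[m-h,m+h]+h^j\big).$$

With $h=e^{-\epsilon\tau}$ and $j>b/\epsilon$, this yields $\limsup\tau^{-1}\ln\rho_\sigma(m)\le-b+\epsilon$. Letting $\epsilon\to0$ in both bounds proves (ii).

For (iii), remove a square of side $\epsilon L$ from one corner of $\Lambda_L$. Let $G_\epsilon(x)$ be the upper limit, as $L\to\infty$, of the probability that the notched square has an $x$-heavy cluster. Notched squares tile the plane by translation. So for large $L$, the square $\Lambda_{tL}$ contains $N_t\sim t^2/(1-\epsilon^2)$ disjoint copies. Joining their heavy clusters by a net gives

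$$G(N_t\,x\,t^{-D})\ge e^{-Ct^2}G_\epsilon(x)^{N_t}.$$

Letting $t\to\infty$ and using (12), we find

$$\ln G_\epsilon(x)\le C-d(1-\epsilon^2)^{-91/5}x^{96/5},$$

so $G_\epsilon(x)=o(G(x))$.

Now condition on $M>xs_L$. By this estimate and (9), the largest cluster meets both left corner squares with probability tending to one, as $L\to\infty$ and then $x\to\infty$. By RSW, with probability at least $1-C\epsilon^c$ each of these squares is enclosed, within distance $L/2$ of its corner, by an occupied arc joining the two adjacent sides. By FKG the conditioning does not lower this probability. When both events occur, the largest cluster contains the two arcs and spans. Since $\epsilon$ is arbitrary, (iii) follows, and the theorem is proved.

The theorem establishes, on the triangular lattice, the absence of a data collapse reported in [4]. Both distributions are supported on $[0,\infty)$ and their exponents in (4) differ, so no affine change of $m$ relates them. Through (1), the small-mass tail of $P_{tot}$ comes from unspanned samples and its large-mass tail from spanned ones.

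The theorem also fixes the only exponents with which (2) can describe the tails: $(\alpha,\beta)=(48/43,96/5)$ for $P_{sp}$ and $(96/91,96/5)$ for $P_{ns}$. The fits in [4] gave about $(1.45,10.8)$ and $(2.5,3.0)$. If universality holds, these are effective values for the central region, and the true order of the two exponents $\alpha$ is the reverse of the fitted one. Moreover, (2) cannot be exact for both distributions. If it were, (5) would force $P_{ns}/P_{sp}$ to have a positive limit at infinity, contradicting (iii).

We close with the scope of the result. It concerns the triangular lattice with free boundaries, where the limits in (6) and [7] are available. The constants $b_{sp}$, $b_{ns}$ and $d$ are shown to exist but are not evaluated. We have not treated the central plateau of $P_{tot}$ seen in [4], nor dimensions three and four.
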